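\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,titlesec}
\usepackage[margin=1.1in]{geometry}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{1em}{}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IC}{\mathbb C}
\newcommand{\IF}{\mathbb F}
\newcommand{\IG}{\mathbb G}
\newcommand{\IA}{\mathbb A}
\newcommand{\rH}{\mathrm H}
\newcommand{\sfB}{\mathsf B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cM}{\mathcal M}
\newcommand{\shE}{\mathscr E}
\newcommand{\shF}{\mathscr F}
\newcommand{\shG}{\mathscr G}
\newcommand{\shQ}{\mathscr Q}
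\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\disc}{disc}

\title{\large\textbf{On the Integral Tate Conjecture for Motivic Endomorphisms\\ of K3 Surfaces over Finite Fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Tate conjecture for the square of a K3 surface over $\IF_q$ is known with $\IQ_\ell$-coefficients, by work of Ito--Ito--Koshikawa and of Yang. We treat $\IZ_\ell$-coefficients, in every characteristic $p$. Apart from some primes $\ell\le 19$, we show that all Frobenius-equivariant isometries and skew-adjoint endomorphisms are integrally algebraic, and that the only possible obstruction for a general endomorphism is its action on a finite subgroup of the Brauer group. This bounds the defect of the integral Tate conjecture at every $\ell\ne p$, and proves the conjecture when $\ell>2^{10}\sqrt q$.
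\end{abstract}

\section{Introduction}

In this note we refine the Tate conjecture for squares of K3 surfaces over finite fields to integral coefficients. We begin with notation. Let $X$ be a K3 surface over $k=\IF_q$, of any characteristic $p$. Write $\bar X=X_{\bar k}$, let $k_j$ be the extension of $k$ of degree $j$, and let $F$ be the geometric Frobenius. For a prime $\ell\ne p$, the endomorphisms of the integral Chow motive of $X$ act on \'etale cohomology through
$$\omega_\ell:\Ch^2(X\times X)\otimes\IZ_\ell\longrightarrow\End_F\big(\rH^*(\bar X,\IZ_\ell)\big).$$
We call the elements of the image \textbf{algebraic}. Thus the cycles must be defined over $k$, and division by $\ell$ is not allowed. The cokernel of $\omega_\ell$ is finite by \cite{IIK}; for $p\ge5$ this is also the main theorem of \cite{Yang}. The surjectivity of $\omega_\ell$ is the integral Tate conjecture for $X\times X$ in codimension $2$. It is the analogue of the $\IZ_\ell$-form of Tate's theorem on abelian varieties \cite{Tate}.

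Let $m$ be the order of $F$ on $\Pic(\bar X)$. Its prime factors are at most $19$, since $F$ fixes an ample class and the rank is at most $22$. Consider the finite group
$$\sfB=\bigoplus_{\ell\ne p}\sfB_\ell,\qquad \sfB_\ell=\{\alpha\in\Br(\bar X)[\ell^\infty]:F^2\alpha=\alpha\},$$
and let $d$ be the least positive integer such that $d\,\sfB$ is cyclic. Finally, put $\Delta=\disc\Pic(X_{k_2})$.

\begin{theorem}\label{thm: main}
Let $X$ be a K3 surface over $\IF_q$ and let $\ell\ne p$ be a prime. The cokernel of $\omega_\ell$ is killed by $2^9\cdot3\cdot md$, and $d\le 2^{10}q$. Moreover, $\omega_\ell$ is surjective in each of the following cases:
\begin{enumerate}[label=\upshape(\alph*),nosep]
\item $\ell>2^{10}\sqrt q$;
\item $\ell\nmid 6m$ and $\ell^4\nmid\Delta^2\cdot|\Br(X_{k_2})|$;
\item $\ell\nmid 6m$ and $\bar X$ has Picard number at least $20$.
\end{enumerate}
\end{theorem}

The next theorem locates the possible defect. We view an endomorphism $\theta$ of $\rH^2$ as an endomorphism of $\rH^*$ which is zero in the other degrees, and write $\theta^\dagger$ for its adjoint. For odd $\ell$ we have $\sfB_\ell=\sfB_\ell^+\oplus\sfB_\ell^-$, where $F=\pm1$ on $\sfB_\ell^\pm$.

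\begin{theorem}\label{thm: Brauer}
Suppose that $\ell\nmid 6pm$, and let $\theta\in\End_F\rH^2(\bar X,\IZ_\ell(1))$. Then $\theta-\theta^\dagger$ is algebraic. If $\theta+\theta^\dagger$ acts as a scalar on each of $\sfB_\ell^+$ and $\sfB_\ell^-$, then $\theta$ is algebraic.
\end{theorem}

Both results come from a statement about isometries, which needs no hypothesis on the Brauer group. It is an integral counterpart of the group-theoretic result \cite[Thm~1.2]{Yang}.

\begin{theorem}\label{thm: group main}
Suppose that $\ell\nmid 2pm$. Every isometry of $\rH^2(\bar X,\IZ_\ell(1))$ which commutes with $F$ is algebraic.
\end{theorem}

Here is an outline of the proof. Up to products of divisors, only the action on the transcendental lattice $T_\ell$ matters. Every rational Hodge isometry of complex projective K3 surfaces comes from a chain of twisted derived equivalences \cite{Huy}. Such a chain is too coarse for our purpose, for two reasons. The orders of the Brauer classes appear as denominators. Also, the intermediate surfaces and Brauer classes are defined only over an extension of $k$, whose degree appears as a further denominator.

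We therefore replace a given isometry of $T_\ell$ by a carefully chosen $\ell$-adic approximation $g$, lying in the CM field of a lifting of $X$. A Chebotarev argument arranges that $g$ moves the transcendental lattice by a \textit{cyclic} group of order $n$ prime to $\ell p$, on which (for odd $\ell$) Frobenius has order prime to $\ell$ (Lem.~\ref{lem: Chebotarev}). Such a $g$ comes from a \textit{single} moduli space of twisted sheaves. We show that this moduli space, its universal sheaf and its identification with $X$ all exist over the field of definition of the Brauer class (Thm~\ref{thm: descent}). This gives Thm~\ref{thm: group main}.

The Cayley transform then yields all skew-adjoint endomorphisms. Finally, a self-adjoint endomorphism which kills $\sfB_\ell$ is the product of $F-F^{-1}$ with a skew-adjoint one.

\begin{remark}
We use the CM liftings of Ito--Ito--Koshikawa \cite{IIK} and their rational theorem, so we do not give a new proof of the latter. That theorem formally implies that $\omega_\ell$ is surjective for almost all $\ell$, but it does not say for which. The algebraicity of Hodge isometries is due to Mukai \cite{Mukai} in special cases and to Buskin \cite{Buskin} in general. The use of twisted sheaves for this purpose comes from Huybrechts \cite{Huy} and, in characteristic $p$, from Bragg--Yang \cite{BY} and Yang \cite{Yang}. Moduli of twisted sheaves over finite fields were used by Lieblich--Maulik--Snowden \cite{LMS}. Step~1 in the proof of Thm~\ref{thm: descent} is a lattice argument in the style of \cite{Mukai,HS}. Our contribution is the control of denominators and fields of definition. The recent preprints \cite{OAI} on products of K3 surfaces concern rational coefficients and have been withdrawn; we do not use them.
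\end{remark}

\begin{remark}
We do not prove that $\omega_\ell$ is surjective for every $X$ and every $\ell$, and we know of no counterexample. Ex.~\ref{exp: limit} shows that isometries do not always span the integral Tate classes, even if they are allowed arbitrary denominators.
\end{remark}

\section{Integral Cycles from Twisted Sheaves}

We freely use the Tate conjecture for divisors on K3 surfaces and the semisimplicity of $F$ (see \cite{MP,KMP,IIK} and \cite[Ch.~17]{HuyK3}). For a prime $\ell\ne p$ put
$$L_\ell=\rH^2(\bar X,\IZ_\ell(1)),\qquad N_\ell=\Pic(\bar X)\otimes\IZ_\ell,\qquad T_\ell=N_\ell^\perp.$$
The lattice $L_\ell$ is unimodular and $N_\ell$ is saturated in it. Hence $L_\ell/T_\ell=N_\ell^\vee$ and $L_\ell/N_\ell=T_\ell^\vee$. No eigenvalue of $F$ on $T_\ell$ is a root of unity.

Let $R_\ell\subset\End(T_\ell)$ be the $\IZ_\ell$-algebra of operators induced by $\Ch^2((X\times X)_{k_m})\otimes\IZ_\ell$. It contains $F^{\pm1}$, because the graph of Frobenius and its transpose act as $qF^{\pm1}$.

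\begin{lemma}\label{lem: transcendental}
Let $\theta\in\End_F\rH^*(\bar X,\IZ_\ell)$. If $\theta|_{T_\ell}\in R_\ell$, then $m\theta$ is algebraic.
\end{lemma}
\begin{proof}
For weight reasons $\theta$ preserves degrees. Since $X$ has a zero-cycle of degree one, the components in degrees $0$ and $4$ are algebraic. After subtracting the class of a cycle over $k_m$, we obtain an endomorphism of $L_\ell$ which kills $T_\ell$ and commutes with $F^m$. It lies in $\Hom(N_\ell^\vee,N_\ell)=N_\ell\otimes N_\ell$, so it is a combination of products of divisors over $k_m$. Thus $\theta$ comes from a cycle over $k_m$, and the pushforward of this cycle to $X\times X$ acts as $m\theta$.
\end{proof}

If $X$ is supersingular, then $T_\ell=0$ and the lemma proves all three theorems. From now on $X$ has finite height. The eigenvalues of $F$ on $T_\ell$ come in pairs $\alpha\neq\alpha^{-1}$, so the Picard number $\rho$ of $\bar X$ is even, and $2\le\rho\le20$.

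\subsection{CM Liftings} Tate twists are omitted from Betti cohomology.

\begin{definition}
A \textbf{CM lifting} of $X$ consists of a projective lifting $\cX$ of $\bar X$ over the ring of integers $V$ of a finite extension of $W(\bar k)[1/p]$, and an embedding $V\subset\IC$, with the following properties. The surface $Y=\cX_\IC$ has Picard number $\rho$. If $T$ is its transcendental lattice, then the algebra $E$ of Hodge endomorphisms of $T_\IQ$ is a CM field and $\dim_ET_\IQ=1$.
\end{definition}

For such a lifting $T\otimes\IZ_\ell=T_\ell$ for all $\ell\ne p$, and $\dagger$ is complex conjugation on $E$. We always enlarge $V$ so that $\Pic(\cX)=\Pic(Y)$.

Let $D$ be the $\IQ$-algebra of operators on $T_\ell\otimes\IQ$ induced by $\Ch^2(\bar X\times\bar X)_\IQ$.

\begin{theorem}[Ito--Ito--Koshikawa]\label{thm: IIK}
\begin{enumerate}[label=\upshape(\alph*),nosep]
\item The algebra $D$ is independent of $\ell$, and $D\otimes\IQ_\ell$ is the algebra of all endomorphisms of $T_\ell\otimes\IQ$ which commute with some positive power of $F$.
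\item Let $g_0\in D$ be a semisimple isometry which commutes with $F$. Then there is a CM lifting such that $F$ and $g_0$ act on all the $T_\ell\otimes\IQ$ through elements of $E$.
\end{enumerate}
\end{theorem}
\begin{proof}
We explain how to read this off from \cite{IIK}. Part (a) is the Tate conjecture for $X\times X$ \cite[\S10]{IIK}, together with the equality of homological and numerical equivalence that it implies \cite[Thm~2.9]{Tate94}.

In \cite[\S\S8--10]{IIK} one finds a connected reductive $\IQ$-group $I$ acting on cohomology, whose action on the transcendental part is a surjection onto the unitary group of $(D,\dagger)$. A central element of $I(\IQ)$ acts as a power $F^j$, and we may assume $m\mid j$. By \cite[Thm~9.7]{IIK}, for every maximal $\IQ$-torus $S\subset I$ there is a projective lifting whose complex fiber $Y$ has complex multiplication, and on which $S(\IQ)$ acts by rational Hodge isometries, compatibly with all the $\ell$-adic actions.

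The image of $F^j-1$ is then a nonzero Hodge substructure of $\rH^2(Y,\IQ)$ with $\ell$-adic realization $T_\ell\otimes\IQ$. It contains no nonzero divisor class, since divisors specialize. So it is $T_\IQ$, and we have a CM lifting in our sense. The centralizer of $F$ in the unitary group is a form of a product of general linear groups, so $F$ and $g_0$ lie in a common $\IQ$-torus. Choose $S$ so that its image contains this torus. As $S(\IQ)$ is Zariski dense in $S$, both elements lie in the $\IQ$-span of the image of $S(\IQ)$, hence in $E$.
\end{proof}

\subsection{Moduli of Twisted Sheaves} Fix a CM lifting, an integer $n$ prime to $p$, and $b\in\rH^2(Y,\IZ)$. Put $B=b/n$. Let $\wt\rH(Y,B)$ be the Mukai lattice $\rH^*(Y,\IZ)$ with the Hodge structure whose $(2,0)$-part is $e^B\rH^{2,0}(Y)$, and let $\wt N(Y,B)$ be its sublattice of Hodge classes \cite{HS}.

By smooth and proper base change, $b$ defines a $\mu_n$-gerbe $\shG\to\cX$. For a $\shG$-twisted sheaf $\shF$ on $\bar X$ or $Y$, the class $\ch(\shF)\sqrt{\mathrm{td}}$ lies in $(\IZ\oplus\Pic\oplus\IZ)[1/n]$. The twisted Mukai vector is $v(\shF)=e^B\ch(\shF)\sqrt{\mathrm{td}}$. If $\shF$ lives on $Y$, then $v(\shF)\in\wt N(Y,B)$.

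Let $v\in\wt N(Y,B)$ be primitive and isotropic of positive rank, and let $H$ be a polarization which is general with respect to $v$. Yoshioka \cite[Thms~3.16, 3.19, 4.3]{Yos} proved the following. The moduli space $M_\IC$ of $H$-stable twisted sheaves on $Y$ with vector $v$ is a K3 surface. The universal sheaf $\shE$, which is twisted along $M_\IC$ by a class $\beta\in\Br(M_\IC)$, defines a twisted derived equivalence. It induces a Hodge isometry $v^\perp/\IZ v\cong\rH^2(M_\IC,\IZ)$. We need to extend $M_\IC$ over $V$; compare \cite[\S3.4]{LMS}.

\begin{lemma}\label{lem: moduli}
Suppose that $\langle v,v'\rangle=\pm n$ for some $v'\in\wt N(Y,B)$. For a general ample $H\in\Pic(\cX)$, the stack of $H$-stable $\shG$-twisted sheaves with vector $v$ is a $\IG_m$-gerbe over a smooth proper algebraic space $\cM$ over $V$, whose fibers are K3 surfaces.
\end{lemma}
\begin{proof}
Let $\shF$ be a stable twisted sheaf on $\bar X$ with $c_1(\shF)\in\Pic(Y)[1/n]$. The trace $\Ext^2(\shF,\shF)\to\rH^2(\bar X,\cO_{\bar X})$ is bijective, and it sends the obstruction to deforming $\shF$ to the obstruction to deforming $\det\shF$. A power of $\det\shF$ with exponent prime to $p$ extends to $\cX$, and deformations of line bundles are unique. Hence $\shF$ is unobstructed over $V$, and in particular it lifts to $\cX$.

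Next let $\shF$ be semistable with vector $v$, and let $v_i$ be the vectors of its stable factors. Write $s,s_i$ for the ranks and $c,c_i$ for the first Chern classes, and put $\xi_i=c_i/s_i-c/s$. Serre duality gives $v_i^2\ge-2$, so
$$\sum_i s_i\xi_i^2=\sum_i\frac{v_i^2}{s_i}-\frac{v^2}{s}\ge-2s.$$
Each $\xi_i$ is orthogonal to $H$. Thus $-2s\le\xi_i^2\le0$, and $\xi_i$ lies in the lattice $\frac1{n\cdot s!}\Pic(\bar X)$. The nonzero vectors with these two properties define a locally finite set of walls in the ample cone, and we take $H$ off these walls. Then all $\xi_i$ vanish, and equality of reduced Hilbert polynomials gives $v_i=\lambda_iv$ with $0<\lambda_i\le1$. Pairing with $v'$ shows that $\lambda_i\in\IZ[1/n]$. By the first paragraph the factors lift to $Y$, so $\lambda_iv$ is integral and $\lambda_i=1$. Therefore semistable sheaves with vector $v$ are stable, on $\bar X$ and likewise on $Y$.

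Boundedness and Langton's theorem for twisted sheaves on surfaces \cite[\S2.3]{Lieblich} now show that the stack is a $\IG_m$-gerbe over a proper algebraic space $\cM$. It is smooth by the first paragraph, and its generic fiber is a K3 surface. The special fiber is then a smooth proper surface with trivial canonical bundle and $b_2=22$, hence a K3 surface.
\end{proof}

For a twisted sheaf $\shE$ of rank $s>0$ on a regular base, the perfect complex $\shE^{\otimes s}\otimes(\det\shE)^{-1}$ is untwisted. Let $\kappa(\shE)$ be the $s$-th root of its Chern character with constant term $s$. This is Markman's class $\ch(\shE)e^{-c_1(\shE)/s}$, used also in \cite{Buskin}. It is multiplicative and compatible with specialization. We write $\kappa_2$ for its component of codimension $2$.

\subsection{Galois Descent} We can now construct the cycles.

\begin{theorem}\label{thm: descent}
Assume $m=1$. Fix a CM lifting with $F\in E$, and let $g\in E$ satisfy $g\bar g=1$. Put $T_1=T\cap g^{-1}T$ and $T_2=T\cap gT$. Suppose that
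\begin{enumerate}[label=\upshape(\roman*),nosep]
\item $T/T_1$ and $T/T_2$ are cyclic of order $n$ prime to $p\cdot\disc T$;
\item $F$ acts trivially on $T/T_1$.
\end{enumerate}
Then some element of $\Ch^2(X\times X)$ acts on $T\otimes\IZ_\ell$, for all $\ell\neq p$, as $\lambda g$, where $\lambda$ is an integer dividing a power of $n$.
\end{theorem}
\begin{proof}
We are free to replace $g$ by $-g$.

\textit{Step 1: the Mukai vector.} As $n$ is prime to $\disc T$, for $i=1,2$ there is $b_i\in T$ such that $T_i=\{t\in T:(b_i,t)\equiv0\bmod n\}$. Put $B_i=b_i/n$. The transcendental lattice of $\wt\rH(Y,B_i)$ is $e^{B_i}T_i\cong T_i$. Its orthogonal complement $\wt N(Y,B_i)$ has signature $(2,\rho)$.

The discriminant group of $T_i$ has at most $2$ generators at primes dividing $n$, and at most $\rho$ generators at the other primes. Since $\rho\ge2$, the primitive embedding of $T_i$ in the Mukai lattice is unique up to isometry \cite[Thm~1.14.4]{Nikulin}. Hence $g:T_1\to T_2$ extends to a Hodge isometry
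$$\wt g:\wt\rH(Y,B_1)\xrightarrow{\ \sim\ }\wt\rH(Y,B_2).$$
Set $v=\wt g^{-1}(0,0,1)$ and $v'=\wt g^{-1}(n,b_2,0)$. Both lie in $\wt N(Y,B_1)$, the vector $v$ is primitive and isotropic, and $\langle v,v'\rangle=-n$.

We may modify $\wt g$ by any isometry of $\wt N(Y,B_1)$ which is trivial on the discriminant group. By Borel's density theorem these isometries act irreducibly on $\wt N(Y,B_1)_\IQ$, so we can make the rank of $v$ nonzero. Changing the sign of $\wt g$ if necessary, we make it positive. Let $\cM$ be given by Lem.~\ref{lem: moduli} with $b=b_1$. Denote its universal sheaf by $\shE$ and the class of its gerbe by $\beta$.

\textit{Step 2: the complex fiber.} Let $\phi$ be the map from $T_\IQ$ to $\rH^2(M_\IC,\IQ)$ induced by $\kappa_2(\shE)$. Since $T$ is orthogonal to all divisors, $\pm\phi(t)$ is the image of $e^{B_1}t$ under Yoshioka's isometry. Thus the integral Hodge isometry
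$$\psi:\rH^2(M_\IC,\IZ)\cong v^\perp/\IZ v\xrightarrow{\ \wt g\ }(0,0,1)^\perp/\IZ(0,0,1)=\rH^2(Y,\IZ)$$
satisfies $\psi\phi=\pm g$. Reflections in $(-2)$-curves are trivial on $T$. So the global Torelli theorem gives an isomorphism $f_\IC:M_\IC\to Y$ with $f_{\IC*}\phi=\pm g$.

The derived equivalence defined by $\shE$ matches $v$ with the class of a point on $M_\IC$. The pairing of that class with a twisted algebraic class is, up to sign, the rank of the latter, which is divisible by the order of $\beta$. Since $\langle v,v'\rangle=-n$, we get $n\beta=0$ on $M_\IC$.

\textit{Step 3: specialization.} Let $\bar M$ be the special fiber of $\cM$. After enlarging $V$, the isomorphism $f_\IC$ is defined over $V[1/p]$, and $n\beta$ vanishes on the generic fiber. Since $\cM$ is regular, $n\beta$ vanishes on $\cM$, and hence on $\bar M$.

By Matsusaka--Mumford \cite[Thm~1]{MM}, the specialization of the graph of $f_\IC$ contains the graph of a birational map $f:\bar M\dashrightarrow\bar X$. This map is an isomorphism because both surfaces are K3. The specialized cycle is effective and has degree one over each factor. So its other components dominate neither factor; they are products of curves and kill transcendental classes. Therefore $f_*\phi=\pm g$ on $T\otimes\IQ_\ell$.

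\textit{Step 4: descent to $k$.} By (ii), the class of $b_1$ in $\rH^2(\bar X,\mu_n)$ is fixed by $F$. It therefore comes from a $\mu_n$-gerbe on $X$. As $m=1$, the classes $H$ and $e^{-B_1}v$ are Galois invariant. Hence the moduli problem is defined over $k$. We obtain a K3 surface $M$ over $k$ with $M_{\bar k}=\bar M$, a class $\beta\in\Br(M)$, and a universal twisted sheaf $\shE$ on $X\times M$. In particular $\phi$ commutes with Frobenius.

The correspondence $\kappa(\shE)$ gives a Frobenius-equivariant map
$$\bigoplus_i\rH^{2i}(\bar X,\IQ_\ell(i))\longrightarrow\bigoplus_i\rH^{2i}(\bar M,\IQ_\ell(i)).$$
It is bijective, because over $\IC$ it differs from the Fourier--Mukai transform by multiplication with invertible classes on the two factors. So $1$ is the only root of unity among the eigenvalues of Frobenius on $\rH^2(\bar M,\IQ_\ell(1))$, and Frobenius acts trivially on $\Pic(\bar M)$.

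It follows that $f_*$ commutes with Frobenius on divisor classes. It also does so on transcendental classes, where it equals $\pm g\phi^{-1}$. The automorphism group of a K3 surface acts faithfully on $\ell$-adic cohomology in every characteristic \cite[Thm~1.4]{Keum}. Hence $f$ is equal to its Frobenius conjugate, and it is defined over $k$. Moreover $\rH^1(k,\Pic(\bar M))=0$, so $\Br(M)$ injects into $\Br(\bar M)$, and $n\beta=0$ in $\Br(M)$.

\textit{Step 5: the cycle.} The period and the index of a Brauer class over a field have the same prime factors, and reflexive sheaves on a smooth surface are locally free. So the two gerbes carry twisted vector bundles $G$ on $X$ and $G'$ on $M$ whose ranks $a,a'$ divide a power of $n$. Then
$$\shQ=\shE\otimes(G^\vee\boxtimes G'^\vee)$$
is an untwisted coherent sheaf on $X\times M$. Products of divisors and classes pulled back from one factor kill $T\otimes\IQ_\ell$. Modulo such classes, $-c_2(\shQ)\equiv\kappa_2(\shQ)\equiv aa'\kappa_2(\shE)$. Thus the integral cycle $(\mathrm{id}\times f)_*c_2(\shQ)$ acts as $\pm aa'g$.
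\end{proof}

\section{Approximation of Isometries}

\subsection{A Chebotarev Argument} Let $E\subset\IC$ be a CM field, and let $S$ be the $\IQ$-torus of elements $g\in E$ with $g\bar g=1$. Fix a prime $\ell$, and an element $\pi\in S(\IQ)$ which has nonzero valuation at some prime not dividing $\ell$. Put $w=1$ if $\ell$ is odd, and $w=|\mu_{2^\infty}(E)|$ if $\ell=2$. Call a prime $\mathfrak r$ of $E$ \textbf{good} if it is unramified of degree one, $\pi$ is a unit at $\mathfrak r$, and the order of $\pi^w$ modulo $\mathfrak r$ is prime to $\ell$.

\begin{lemma}\label{lem: Chebotarev}
Let $\Sigma$ be a finite set of rational primes containing those ramified in $E$. For each $r\in\Sigma$ let $W_r\subset S(\IQ_r)$ be a nonempty open set. Then there are $g\in S(\IQ)$ and good primes $\mathfrak r_1,\dots,\mathfrak r_t$, lying over distinct rational primes outside $\Sigma$, such that $g\in W_r$ for all $r\in\Sigma$ and the divisor of $g$ away from $\Sigma$ is $\sum_i(\mathfrak r_i-\bar{\mathfrak r}_i)$.
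\end{lemma}
\begin{proof}
For $r\in\Sigma$ choose $x_r$ and a compact open subgroup $K_r$ with $x_rK_r\subset W_r$. For $r\notin\Sigma$ put $x_r=1$ and let $K_r$ be the maximal compact subgroup. The group $C=S(\IQ)\backslash S(\IA_f)/\prod K_r$ is finite. By Hilbert's Theorem 90, the map $a\mapsto a/\bar a$ from the id\`ele class group of $E$ to $C$ is surjective. So $C=\Gal(E'/E)$ for an abelian extension $E'$, which is stable under complex conjugation, and conjugation acts on $C$ by inversion. The Frobenius of a prime $\mathfrak r$ away from $\Sigma$ is the class of $\varpi_{\mathfrak r}/\bar\varpi_{\mathfrak r}$, where $\varpi_{\mathfrak r}$ is a local uniformizer.

We claim that $C$ is generated by elements each of which is the Frobenius of infinitely many good primes. Granting this, we can choose the $\mathfrak r_i$ so that $x\prod_i\varpi_{\mathfrak r_i}/\bar\varpi_{\mathfrak r_i}$ is trivial in $C$. This id\`ele then lies in $g\prod K_r$ for some $g\in S(\IQ)$, which is the element we want. To prove the claim we use Chebotarev's theorem, and the fact that a group is generated by the complement of any proper subgroup.

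Suppose first that $\mu_{\ell w}\not\subset E$, as is always the case for $\ell=2$. The elements of $\Gal(E'(\mu_{\ell w})/E)$ which act nontrivially on $\mu_{\ell w}$ generate this group, and it surjects onto $C$. If a prime of degree one and norm $r$ has such a Frobenius, then $\ell w\nmid r-1$. So almost all these primes are good.

Suppose now that $\ell$ is odd and $\mu_\ell\subset E$. Choose compatible roots of $\pi$, and put $E_a=E(\mu_{\ell^a},\pi^{1/\ell^a})$. The Galois group of $\bigcup_aE_a$ over $E$ is a closed subgroup of $\IZ_\ell(1)\rtimes\IZ_\ell^\times$. Its image in $\IZ_\ell^\times$ is open. By the hypothesis on $\pi$, some inertia group gives an open subgroup of $\IZ_\ell(1)$. So the Galois group is open, and it contains $(0,1+\ell^a)$ for large $a$. For such an $a$ we have $\mu_{\ell^{a+1}}\not\subset E_a$.

The roots of unity and the roots of $\pi$ have absolute value one, so complex conjugation inverts each of them. It therefore commutes with $\Gal(E_a/E)$. Consequently it acts on the $\ell$-group $\Gal(E'\cap E_a/E)$ both trivially and by inversion, whence $E'\cap E_a=E$. Thus $\Gal(E'E_a(\mu_{\ell^{a+1}})/E_a)$ surjects onto $C$, and it is generated by its elements which act nontrivially on $\mu_{\ell^{a+1}}$. If a prime $\mathfrak r$ of $E$ of degree one and norm $r$ has such a Frobenius, then $\ell^a$ exactly divides $r-1$, and $\pi$ is an $\ell^a$-th power modulo $\mathfrak r$. So almost all these primes are good.
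\end{proof}

\subsection{Algebraicity of Isometries} We return to the K3 surface $X$.

\begin{theorem}\label{thm: isometries}
Let $\ell\ne p$, and let $\gamma$ be an isometry of the $\ell$-adic transcendental lattice $T_\ell$ which commutes with $F$. Then $\gamma\in R_\ell$ if $\ell$ is odd, and $32\gamma\in R_\ell$ if $\ell=2$.
\end{theorem}
\begin{proof}
Replacing $k$ by $k_m$, we may assume $m=1$. The submodule $R_\ell\subset\End(T_\ell)$ is closed, so it is enough to treat isometries arbitrarily close to $\gamma$.

Let $U$ be the $\IQ$-group of isometries in $D$ which commute with $F$. It is connected and reductive, and $\gamma\in U(\IQ_\ell)$ by Thm~\ref{thm: IIK}(a). The Cayley transform shows that $U$ is a rational variety. Hence the semisimple elements of $U(\IQ)$ are dense in $U(\IQ_\ell)$, and we may assume that $\gamma$ is one of them. By Thm~\ref{thm: IIK}(b) there is a CM lifting with $F,\gamma\in E$.

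The element $\pi=F$ of $E$ is a unit away from $p$, satisfies $\pi\bar\pi=1$, and is not a root of unity. So it has nonzero valuation at a prime above $p$. Let $\Sigma$ consist of $p$, $\ell$, the primes dividing $\disc T\cdot\disc E$, and the primes $r$ for which $T\otimes\IZ_r$ is not stable under $\cO_E$. For $r\in\Sigma$ with $r\ne\ell$, let $W_r$ be the stabilizer of $T\otimes\IZ_r$ in $S(\IQ_r)$. Let $W_\ell$ be any neighborhood of $\gamma$ in the stabilizer of $T\otimes\IZ_\ell$.

Take $g$ and $\mathfrak r_i$ as in Lem.~\ref{lem: Chebotarev}. For $r\notin\Sigma$ the module $T\otimes\IZ_r$ is free of rank one over $\cO_E\otimes\IZ_r$. Hence
$$T/(T\cap g^{-1}T)\cong\prod_i\cO_E/\bar{\mathfrak r}_i,\qquad T/(T\cap gT)\cong\prod_i\cO_E/\mathfrak r_i.$$
Both groups are cyclic of the same order $n$, which is divisible by no prime of $\Sigma$. As $\bar\pi=\pi^{-1}$, the element $\pi$ has the same order modulo $\mathfrak r_i$ and modulo $\bar{\mathfrak r}_i$. So $F^{wj}$ acts trivially on both groups for some $j$ prime to $\ell$.

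Thm~\ref{thm: descent}, applied over $k_{wj}$, gives a cycle acting as $\lambda g$ with $\ell\nmid\lambda$. Since $g$ commutes with $F$, the pushforward of this cycle to $X\times X$ acts as $wj\lambda g$. Thus $wg\in R_\ell$. For $\ell=2$ we have $w\mid32$, because $[E:\IQ]\le20$.
\end{proof}

\noindent\textit{Proof of Thm~\ref{thm: group main}.} An isometry of $L_\ell$ which commutes with $F$ preserves $T_\ell$. Apply Thm~\ref{thm: isometries} and Lem.~\ref{lem: transcendental}. \qed

\section{From Isometries to Endomorphisms}

\subsection{Linear Algebra} Let $A$ be the ring of endomorphisms of $T_\ell\otimes\IQ$ which commute with $F$ and preserve both $T_\ell$ and $T_\ell^\vee$. It is stable under $\dagger$, and it contains the restriction of every element of $\End_F(L_\ell)$. Put $c_2=2^8$, $c_3=3$, and $c_\ell=1$ for $\ell\ge5$.

\begin{lemma}\label{lem: skew}
If $u\in A$ and $u^\dagger=-u$, then $c_\ell u\in R_\ell$.
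\end{lemma}
\begin{proof}
Let $\ell$ be odd, and suppose first that $1-u^2\in A^\times$. Then $\gamma=(1+u)(1-u)^{-1}$ is an isometry of $T_\ell$, so $\gamma\in R_\ell$ by Thm~\ref{thm: isometries}. The element $\gamma+1=2(1-u)^{-1}$ is a unit of $A$, hence of $\IZ_\ell[\gamma]$. Thus $u=(\gamma-1)(\gamma+1)^{-1}\in R_\ell$.

For $\ell=3$ this applies to $3u$, for any skew-adjoint $u$. For $\ell\ge5$, let $e\in\IZ_\ell[u^2]$ be the idempotent onto the part where $1-u^2$ is topologically nilpotent. It is self-adjoint. The first paragraph applies to $(1-e)u$ and to $2eu$, so $u\in R_\ell$.

For $\ell=2$, the series $\sqrt{1+4x}$ lies in $\IZ[[x]]$, so $\gamma=4u+\sqrt{1+16u^2}$ converges in $A$. It satisfies $\gamma\gamma^\dagger=1$ and $\gamma-\gamma^{-1}=8u$. Thm~\ref{thm: isometries} gives $2^8u\in R_\ell$.
\end{proof}

Put $\delta=F-F^{-1}\in R_\ell$. It is skew-adjoint and invertible on $T_\ell\otimes\IQ$. The Kummer sequence identifies $\Br(\bar X)[\ell^\infty]$ with $T_\ell^\vee\otimes\IQ_\ell/\IZ_\ell$, so
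\begin{equation}\label{eqn: B}
\sfB_\ell=\delta^{-1}T_\ell^\vee/T_\ell^\vee.
\end{equation}

\begin{lemma}\label{lem: symmetric}
If $\sigma\in A$ is self-adjoint and kills $\sfB_\ell$, then $c_\ell\sigma\in R_\ell$.
\end{lemma}
\begin{proof}
By \eqref{eqn: B}, the operator $u=\sigma\delta^{-1}$ preserves $T_\ell^\vee$. It is skew-adjoint, so it also preserves $T_\ell$. By Lem.~\ref{lem: skew}, $c_\ell\sigma=(c_\ell u)\delta\in R_\ell$.
\end{proof}

\subsection{Proofs of the Main Theorems} We use the same letter for an endomorphism of cohomology and for its restriction to $T_\ell$.

\medskip
\noindent\textit{Proof of Thm~\ref{thm: Brauer}.} Here $c_\ell=1$ and $2m$ is a unit. By Lem.~\ref{lem: skew}, $\theta-\theta^\dagger\in R_\ell$. The operator $F+F^{-1}$ acts on $\sfB_\ell^\pm$ as $\pm2$. So under the stated hypothesis there are $x,y\in\IZ_\ell$ such that $\theta+\theta^\dagger-x-y(F+F^{-1})$ kills $\sfB_\ell$. By Lem.~\ref{lem: symmetric}, $\theta+\theta^\dagger\in R_\ell$. Both assertions now follow from Lem.~\ref{lem: transcendental}. \qed

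\medskip
\noindent\textit{Proof of Thm~\ref{thm: main}.} The group $\sfB_\ell$ is the direct sum of a cyclic group and a group killed by $d$. Hence $d$ times any endomorphism of $\sfB_\ell$ is a scalar. For $\theta\in A$, it follows that $d(\theta+\theta^\dagger)-x$ kills $\sfB_\ell$ for some integer $x$. Lem.~\ref{lem: skew} and~\ref{lem: symmetric} give $2c_\ell d\,\theta\in R_\ell$. By Lem.~\ref{lem: transcendental}, the cokernel of $\omega_\ell$ is killed by $2c_\ell md$, which divides $2^9\cdot3\cdot md$.

Let $P$ be the characteristic polynomial of $F$ on $T_\ell$. It lies in $\IZ[1/p][t]$, is independent of $\ell$, and has at most $20$ roots, all of absolute value one. Since $h^{2,0}=1$, the Newton polygon bound gives $qP\in\IZ[t]$. By \eqref{eqn: B}, the order of $\sfB$ divides the nonzero integer $q^2P(1)P(-1)$. We have $|P(1)P(-1)|=\prod_{P(\alpha)=0}|\alpha^2-1|\le2^{20}$. As $d^2$ divides $|\sfB|$, we get $d\le2^{10}q$.

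It remains to check the hypothesis of Thm~\ref{thm: Brauer}, for every $\theta$, in the three listed cases.

(a) We have $\ell\nmid6m$ because $\ell>19$. The order of $\sfB_\ell^\pm$ divides $qP(\pm1)$, whose absolute value is at most $2^{20}q<\ell^2$. So both groups are cyclic, and all their endomorphisms are scalars.

(b) Let $L'$ and $T'$ be the summands of $L_\ell$ and $T_\ell$ on which $F^2-1$ is topologically nilpotent. The lattice $L'$ is unimodular. Since $\ell\nmid m$, the orthogonal complement of $T'$ in $L'$ is $\Pic(X_{k_2})\otimes\IZ_\ell$. So $[T'^\vee:T']$ is the $\ell$-part of $\Delta$. The group $\Br(X_{k_2})[\ell^\infty]$ is the torsion of $\rH^3(X_{k_2},\IZ_\ell(1))=L'/\delta L'$, which is $T'/\delta T'^\vee$. Hence $|\sfB_\ell|$ is the $\ell$-part of $\Delta\cdot|\Br(X_{k_2})|$. Recall also that the order of $\Br(X_{k_2})[\ell^\infty]$ is a square \cite[Thm~5.1]{TateBSD}.

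If $\ell\mid\Delta$, the hypothesis forces $|\sfB_\ell|=\ell$, and we are done. If $\ell\nmid\Delta$, then $\sfB_\ell=\delta^{-1}T'/T'$ carries the nondegenerate alternating pairing $(x,\delta y)\in\IQ_\ell/\IZ_\ell$. Its order is less than $\ell^4$, so it is zero or a symplectic plane over $\IF_\ell$. The operator $\sigma=\theta+\theta^\dagger$ is self-adjoint for this pairing, so each $x$ pairs to zero with $\sigma x$. Thus every vector is an eigenvector, and $\sigma$ is a scalar.

(c) The supersingular case was settled by Lem.~\ref{lem: transcendental}. If $\rho=20$, then $A\otimes\IQ=\IQ_\ell\oplus\IQ_\ell\delta$, whose self-adjoint elements are the scalars. \qed

\begin{example}\label{exp: limit}
We show that the condition on $\sfB_\ell$ cannot be removed by using more isometries. Let $\ell\ge5$ be inert in a real quadratic field $E^+$, and put $E=E^+(\sqrt{-\ell})$. Choose $\xi\in\cO_{E^+}$ of negative norm. With the form $\mathrm{Tr}_{E/\IQ}(\xi x\bar y)$, the ring $\cO_E$ is an even lattice of signature $(2,2)$. It is therefore the transcendental lattice of a K3 surface with complex multiplication by $\cO_E$, which is defined over a number field. Reduce this surface above a large prime $p$ which splits completely in $E$. The reduction $X$ is ordinary of Picard number $18$ \cite[Thm~1.1]{Ito}. Over a large enough finite field we have $m=1$ and $F\in E$. In fact $\IQ(F)=E$, since $P$ is irreducible for ordinary K3 surfaces \cite{Zarhin}.

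Thus $A=\cO_E\otimes\IZ_\ell$ is a local ring with residue field $\IF_{\ell^2}$, on which $\dagger$ acts trivially. Every element of $A$ extends to $\End_F(L_\ell)$, because any endomorphism of the discriminant group lifts to $N_\ell^\vee$. On the other hand, every isometry of $T_\ell\otimes\IQ$ which commutes with $F$ is a unit of $A$ with residue $\pm1$. So the $\IZ_\ell$-span of all such isometries is a proper subring of $A$.
\end{example}

\begin{thebibliography}{99}
\small
\bibitem{BY} D. Bragg and Z. Yang, \textit{Twisted derived equivalences and isogenies between K3 surfaces in positive characteristic}, Algebra Number Theory 17 (2023).
\bibitem{Buskin} N. Buskin, \textit{Every rational Hodge isometry between two K3 surfaces is algebraic}, J. reine angew. Math. 755 (2019).
\bibitem{HuyK3} D. Huybrechts, \textit{Lectures on K3 surfaces}, Cambridge Univ. Press, 2016.
\bibitem{Huy} D. Huybrechts, \textit{Motives of isogenous K3 surfaces}, Comment. Math. Helv. 94 (2019).
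\bibitem{HS} D. Huybrechts and P. Stellari, \textit{Equivalences of twisted K3 surfaces}, Math. Ann. 332 (2005).
\bibitem{Ito} K. Ito, \textit{On the supersingular reduction of K3 surfaces with complex multiplication}, Int. Math. Res. Not. (2020).
\bibitem{IIK} K. Ito, T. Ito and T. Koshikawa, \textit{CM liftings of K3 surfaces over finite fields and their applications to the Tate conjecture}, Forum Math. Sigma 9 (2021).
\bibitem{Keum} J. Keum, \textit{Orders of automorphisms of K3 surfaces}, Adv. Math. 303 (2016).
\bibitem{KMP} W. Kim and K. Madapusi Pera, \textit{2-adic integral canonical models}, Forum Math. Sigma 4 (2016).
\bibitem{Lieblich} M. Lieblich, \textit{Moduli of twisted sheaves}, Duke Math. J. 138 (2007).
\bibitem{LMS} M. Lieblich, D. Maulik and A. Snowden, \textit{Finiteness of K3 surfaces and the Tate conjecture}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014).
\bibitem{MP} K. Madapusi Pera, \textit{The Tate conjecture for K3 surfaces in odd characteristic}, Invent. Math. 201 (2015).
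\bibitem{MM} T. Matsusaka and D. Mumford, \textit{Two fundamental theorems on deformations of polarized varieties}, Amer. J. Math. 86 (1964).
\bibitem{Mukai} S. Mukai, \textit{On the moduli space of bundles on K3 surfaces, I}, in Vector bundles on algebraic varieties (Bombay, 1984), Tata Inst., 1987.
\bibitem{Nikulin} V. Nikulin, \textit{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. 14 (1980).
\bibitem{OAI} OpenAI, \textit{Algebraicity of Kuga--Satake correspondences for K3 surfaces} and \textit{The rational Hodge conjecture for products of K3 surfaces}, preprints, withdrawn 7 October 2026.
\bibitem{Tate} J. Tate, \textit{Endomorphisms of abelian varieties over finite fields}, Invent. Math. 2 (1966).
\bibitem{TateBSD} J. Tate, \textit{On the conjectures of Birch and Swinnerton-Dyer and a geometric analog}, S\'em. Bourbaki, exp. 306 (1966).
\bibitem{Tate94} J. Tate, \textit{Conjectures on algebraic cycles in $\ell$-adic cohomology}, in Motives, Proc. Sympos. Pure Math. 55, Part 1 (1994).
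\bibitem{Yang} Z. Yang, \textit{The Tate conjecture for motivic endomorphisms of K3 surfaces over finite fields}, arXiv:2110.01350.
\bibitem{Yos} K. Yoshioka, \textit{Moduli spaces of twisted sheaves on a projective variety}, Adv. Stud. Pure Math. 45 (2006).
\bibitem{Zarhin} Yu. Zarhin, \textit{Transcendental cycles on ordinary K3 surfaces over finite fields}, Duke Math. J. 72 (1993).
\end{thebibliography}

\end{document}
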